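# Uniqueness of the Active Steady State for Biased Activated Random Walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Above its critical density, the activated random walk model stays active forever. It has been conjectured that it then settles into an ergodic state that depends only on the density. We prove the uniqueness part of this conjecture for nearest-neighbor walks on $\mathbb Z$ with any bias and any sleep rate. There is at most one active ergodic stationary distribution for each density. It attracts, in time average, every ergodic distribution of active particles with that density. Such distributions exist for an unbounded set of densities, and their activity vanishes at least linearly at the critical point. The model is not attractive, so the usual couplings are not available. Instead we let two systems read the same instructions at different times, and show that the delay between them becomes locally constant.

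## 1. Introduction

We consider particles on $\mathbb Z$, each of which is either active (type $B$) or passive (type $A$). An active particle jumps at rate 1, to the right with probability $p$ and to the left with probability $q=1-p$. If it is alone at its site, it turns passive at rate $\lambda\in(0,\infty)$. A passive particle does not move, and it turns active when another particle lands on its site. We write $\eta_t(x)$ for the number of particles at $x$ at time $t$, and $\eta^B_t(x)$ for the number of active ones.

Rolla and Sidoravicius [18, 20] proved that there is a critical density $\mu_c\in(0,1]$, with fixation below it and sustained activity above it. Its value is the same for all ergodic active initial distributions [21]. For biased walks, bounds on $\mu_c$ were obtained in [22, 25]. For symmetric walks, recent work identifies $\mu_c$ with the density of the driven-dissipative system [4, 7], studies the stationary state of that system [9], and treats initial conditions with passive particles [5]. See [19] for a survey.

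These results concern whether a system stabilizes, and how. They do not describe a system that stays active. In [18, Section 1.5] it is conjectured that such a system converges to an ergodic distribution determined by its density. To our knowledge, no uniqueness or convergence result of this kind was available for the model on any infinite lattice. Two standard tools are missing. No stationary distribution is known explicitly, and the dynamics does not preserve the order of configurations. The commutativity property does not help directly either, because it discards time.

Call a translation-invariant stationary distribution $\nu$ a *steady state* if:

- its density $\mu=\nu[\eta(0)]$ is finite;
- its *activity* $\alpha=\nu[\eta^B(0)]$ is positive;
- the stationary process is ergodic under space-time shifts.

In particular, every translation-ergodic stationary distribution with finite density and some active particles is a steady state. By ergodic decomposition, every translation-invariant stationary distribution with finite density is a mixture of steady states and of distributions with no active particles.

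Most of this paper is taken up by the following result.

**Theorem 1.** *Let $p,q>0$ with $p\ne q$, and let $\nu$ be a steady state with density $\mu$. Start the system from any translation-ergodic distribution with density $\mu$ in which all particles are active. Then*
$$\lim_{T\to\infty}\frac1T\int_0^T\mathbb E f(\eta_t)\,dt=\nu[f]$$
*for every bounded local function $f$. In particular, there is at most one steady state for each density.*

**Theorem 2.** *Let $p,q>0$ with $p\ne q$. Steady states exist for an unbounded set of densities. Every steady state satisfies $\alpha\le C(\mu-\mu_c)$, where $C$ depends only on $p$.*

This falls short of the full conjecture in three respects. We do not treat symmetric walks, we do not prove that a steady state exists at every $\mu>\mu_c$, and the convergence is in time average.

For attractive systems, statements like Theorem 1 are proved by making discrepancies of opposite signs annihilate. This idea goes back to Liggett [12]; see also [1, 2], and [14, 17] for queues in series. We find a substitute for discrepancies in the local times. These are monotone if the clocks are attached to the instructions, as in [18]. This is a form of the no-passing rule for driven interfaces [15]. In one dimension, the number of crossings between two local time profiles cannot increase, as in the theory of cooperative tridiagonal systems [23]. The new steps are to bound these crossings by the particle densities alone, and to show that the sleeping mechanism destroys them.

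Sections 2 and 3 contain the construction and the approximation by finite boxes. The coupling is introduced in Section 4. Theorems 1 and 2 are proved in Sections 5 and 6, and Section 7 discusses what remains open. By reflection we assume throughout that $v=p-q>0$.

## 2. A construction that preserves crossings

Give each site three independent Poisson processes on $(0,\infty)$: *right marks*, *left marks* and *sleep marks*, with rates $p$, $q$ and $\lambda$. Each site reads its marks at a speed equal to its number of active particles. Let $R_x(r)$ and $L_x(r)$ count the right and left marks of $x$ in $(0,r]$. Fix a reference configuration $\eta_0$. If it has a passive particle at $x$, give $x$ an extra sleep mark at 0.

A *profile* $u$ assigns a level $u_x\ge0$ to each site. It determines a flux, a number of particles and a number of active particles:
$$J_x(u)=R_x(u_x)-L_{x+1}(u_{x+1}),\qquad n_x(u)=\eta_0(x)+J_{x-1}(u)-J_x(u),$$
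$$b_x(u)=\begin{cases}0,&\text{if } n_x(u)=1\text{ and }u_x\text{ is a sleep mark},\\ n_x(u),&\text{otherwise.}\end{cases}$$

Let $W$ be a finite interval and $\partial W$ its two neighbors. A *solution in $W$* is a family $u_x(t)$, $x\in W\cup\partial W$, of continuous, nondecreasing, piecewise linear functions such that, for $x\in W$, the right derivative of $u_x$ is $b_x(u(t))\ge0$. A time shift of a solution is again a solution. A solution is *frozen* if it is constant on $\partial W$.

A frozen solution is determined by its initial profile. Suppose the marks above that profile are *fresh*, meaning that they form independent Poisson processes, independent of the profile and its configuration. Then $(n_x,b_x)$ evolves as the activated random walk model in $W$, with particles deleted when they leave. At each later time, the marks not yet read are fresh.

**Lemma 1 (monotonicity).** *Let $u,u'$ be solutions in $W$ during $[t_0,t_1]$, with $u_x(t_1)>u'_x(t_1)$. There is a nearest-neighbor path going backwards in time from $(x,t_1)$ to time $t_0$ or to $\partial W$, which stays where $u>u'$. It leaves a site only at an instant when $u=u'$ at that site. In particular, if $u\le u'$ at time $t_0$ and on $\partial W$, then $u\le u'$ throughout.*

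**Proof.** Stay at $x$ until the last time $r$ at which $u_x(r)=u'_x(r)$, if there is one. Then $b_x(u(r))>b_x(u'(r))$. The two levels at $x$ agree, so $n_x(u(r))>n_x(u'(r))$. Hence $u_y(r)>u'_y(r)$ for some neighbor $y$. Move to $y$ and repeat. The procedure ends because all the functions are piecewise linear. $\square$

Now let $X$ be a solution in $W$, and let $Y\le Y'$ be frozen solutions. At time $t$, give a site $x\in W\cup\partial W$ the sign $+$ if $Y_x(t)>X_x(t)$, the sign $-$ if $Y'_x(t)<X_x(t)$, and no sign otherwise. Let $V(t)$ be the number of sign changes from left to right, skipping the sites with no sign.

An interval $[x,z]\subseteq W$ is *filled* during $[t_0,t_1]$ if $x$ and $z$ have sign $-$ throughout, some site of $[x,z]$ has sign $+$ at time $t_0$, and all of its sites have sign $-$ at time $t_1$.

**Lemma 2 (crossings).** *If $D$ disjoint intervals are filled during $[t_0,t_1]$, then*
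$$V(t_1)\le V(t_0)-D+4.$$
*The term 4 can be omitted unless the status of a site of $\partial W$ changes during $[t_0,t_1]$. Such changes happen at no more than four instants in all.*

**Proof.** Choose a longest sequence of sites with alternating signs at time $t_1$, and trace each of them back by Lemma 1. Since $Y\le Y'$, two paths of opposite signs can neither meet nor swap places. So the paths keep their order.

A boundary site can only go from $+$ to no sign to $-$, because $X$ increases while $Y$ and $Y'$ are constant there. Hence at most two paths end at each boundary site. If the status of the boundary sites does not change, these paths can be continued to time $t_0$.

A $+$ path cannot start in a filled interval, nor enter one. So at time $t_0$ each filled interval adds a pattern $-,+,-$ to the sequence we have traced, and this increases its number of sign changes. $\square$

## 3. Approximation by finite boxes

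We need to know that influence travels at bounded speed, although the number of particles per site is unbounded. Linear bounds of this type for infection models go back to Kesten and Sidoravicius [10]. The proof below uses only a bound on the total mass.

Let $W=\{1,\dots,4n-1\}$ and $W'=\{n+1,\dots,3n-1\}$. Let $X$ be the process in a larger interval, and let $X^\circ$ be the frozen solution in $W$ with the same initial profile. Label the particles of $X$, choosing the jumping particle uniformly at each jump. Let $N$ be the number of particles that visit $[0,4n]$ during $[0,T]$.

**Lemma 3.** *If $M\ge1$ and $n\ge e^{6M}T$, then $X=X^\circ$ on $W'\times[0,T]$ except on an event of probability at most $\mathbb P(N>Mn)+2e^{-n}$.*

**Proof.** Let a front $f(t)$ start at 0 and move one step right whenever a particle of $X$ jumps right from its site. Define a second front from $4n$ symmetrically. Since $X^\circ\le X$, the two solutions agree strictly between the fronts. We bound the probability that $f(T)\ge n$ and $N\le Mn$.

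Put $\theta=6M$. A particle at $y$ at time $t$ has *value* $\exp(\theta y-e^\theta t)$, and its value is a supermartingale. A particle is *recruited* when it first occupies the site of the front. Simultaneous recruitments are taken one at a time. Let $Z$ be the total value of the recruited particles, and let $Z^*$ be the running maximum of $Z\vee1$. The last step of the front was made by a recruited particle, so
$$\exp(\theta f(t)-e^\theta t)\le Z^*(t).$$

Let $Z_k^*$ be the value of $Z^*$ just before recruitment number $k+1$, with $Z_0^*=1$. Right after recruitment number $k$ we have $Z\le2Z^*_{k-1}$. By the maximal inequality, $Z^*_k\ge2wZ^*_{k-1}$ has conditional probability at most $1/w$, for $w\ge1$. Hence $\mathbb E\sqrt{Z_k^*}\le3^k$. The probability in question is therefore at most
$$3^{Mn}\exp\bigl(-(\theta n-e^\theta T)/2\bigr)\le e^{-n}.\qquad\square$$

The number of jumps of each particle is dominated by a Poisson variable with mean $T$. So, for a translation-invariant initial distribution with density $\mu$,
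$$\mathbb EN\le\mu(4n+1+2T).$$
If moreover the spatial averages converge to $\mu$, then $\mathbb P(N>7(\mu+1)n)\to0$ as $n\to\infty$ with $n\ge2T$.

The frozen solutions started from the zero profile increase with the interval. By Lemma 3 they are eventually constant on each bounded space-time region. Their limit is the usual process on $\mathbb Z$, and Lemma 3 applies to it as well.

For bounded local $f$, the lemma also approximates $\eta\mapsto\mathbb E_\eta f(\eta_t)$ by local functions in $L^1$, uniformly over translation-invariant distributions with bounded density. It follows that weak limits of time averages of such distributions are stationary. So are weak limits of stationary ones.

## 4. The coupling

Fix a steady state $\nu$ with density $\mu$ and activity $\alpha$. Sample $\eta_0$ from $\nu$. Let $X$ be the solution on $\mathbb Z$ with $X(0)=0$, and let $\eta_s$ be its configuration at time $s$. Almost surely,
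$$\frac1m\sum_{x=1}^m\eta_s(x)\to\mu,\qquad \frac{X_x(s)}{s}\to\alpha,\tag{1}$$
as $m\to\infty$ and $s\to\infty$ respectively.

Indeed, the first limit exists and is conserved in time, so it is constant by ergodicity. The second limit $\alpha_x$ exists by Birkhoff's theorem. Conservation of mass makes $p\alpha_x-q\alpha_{x+1}$ independent of $x$, so $\alpha_x=c+c'(p/q)^x$. Stationarity in $x$ gives $c'=0$, and ergodicity gives $c=\alpha$.

Let $\sigma$ be an independent, translation-ergodic configuration of active particles, with density $\mu'$. Set
$$K=\exp\bigl(42(\max\{\mu,\mu',2\}+1)\bigr),\qquad d=|\mu-\mu'|,$$
and assume $Kd\le1/8$. For large $T$, take $n=\lceil KT\rceil$ and $W,W'$ as in Section 3. Below, $C$ denotes constants that depend only on $p,\lambda,\mu,\mu',\alpha$.

We place $\sigma$ inside the marks used by $X$, at a height indexed by an integer $P\in[T,3T]$. For $0\le x<4n$ put
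$$F^P_x=P+\sum_{y=1}^x\bigl(\eta_0(y)-\sigma(y)\bigr).$$
We work on the event that all these numbers are positive. This event depends only on $(\eta_0,\sigma)$, and its probability tends to 1.

Define a profile $\Gamma^P$ from right to left. Set $\Gamma^P_{4n}=P/v$, and let $\Gamma^P_x$ be the position of right mark number $F^P_x+L_{x+1}(\Gamma^P_{x+1})$ of site $x$. Then $J_x(\Gamma^P)=F^P_x$, so the configuration of $\Gamma^P$ in $W$ is exactly $\sigma$. Each $\Gamma^P_x$ is a stopping time for the marks of $x$, given the marks to its right. So the marks above $\Gamma^P$ are fresh.

Let $Y^P$ be the frozen solution in $W$ started from $\Gamma^P$. It is the activated random walk model in $W$ started from $\sigma$, and it is nondecreasing in $P$.

**Lemma 4.** *With probability tending to 1, uniformly in $x\in W'$, $P\in[T,3T]$, $t\in[0,T]$ and $s\in[0,CT]$,*
$$X_x(s)=\alpha s+o(T),\qquad \bigl|Y^P_x(t)-P/v-\alpha t\bigr|\le 4nd/v+o(T).$$

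**Proof.** By monotonicity it suffices to treat fixed values of $P/T$, $t/T$ and $s/T$. With probability tending to 1, $R_x(r)=pr+o(T)$ and $L_x(r)=qr+o(T)$ for all $0\le x\le4n$ and $r\le CT$.

Suppose a profile $u$ satisfies $|J_x(u)-vh|\le E$ for $0\le x<4n$ and $|u_{4n}-h|\le E/v$, where $h,E\le CT$. We claim that
$$|u_x-h|\le E/v+o(T)\qquad\text{for }0\le x\le4n.\tag{2}$$
Indeed, $R_x(u_x)=J_x(u)+L_{x+1}(u_{x+1})$ gives
$$p|u_x-h|\le E+q|u_{x+1}-h|+o(T).$$
Since $q<p$, (2) follows by induction from the right.

By (1), the profile $X(s)$ satisfies these hypotheses with $h=\alpha s$ and $E=o(T)$. The profile $\Gamma^P$ satisfies them with $h=P/v$ and $E=4nd+o(T)$. Thus $X(s_-)\le\Gamma^P\le X(s_+)$ on $[0,4n]$, for deterministic times
$$s_\pm=\frac{P\pm4nd}{v\alpha}+o(T).$$
Lemma 1 gives $Y^P(t)\le X(s_++t)$. It also shows that $Y^P$ dominates the frozen solution started from $X(s_-)$. By Lemma 3, the latter equals $X(s_-+t)$ on $W'$. $\square$

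From here to the end of Section 5 we take $\mu'=\mu$. Put $s_P=P/(v\alpha)$. Choose $\varepsilon=\varepsilon_T\to0$ so slowly that $\varepsilon T\to\infty$ and the errors in Lemma 4 are $o(\varepsilon T)$. Let $I_P=[s_P-\varepsilon T,s_P+\varepsilon T]$.

Write $V_k^{P,c}(t)$ for the number of sign changes of Section 2, for the three solutions $X(c+\cdot)$, $Y^P$ and $Y^{P+k}$. The next lemma says that crossings have bounded density, and that large crossings are rare.

**Lemma 5.** *There are finite constants $\theta_k$, $k\ge0$, with $\theta_k\to0$, such that for each $k$, as $T\to\infty$,*
$$\mathbb E\ \frac1T\sum_{T\le P\le2T}\int_{I_P}\sup_t V_k^{P,c}(t)\,dc\le(\theta_k+o(1))\,T .$$

**Proof.** By Lemma 2 we may take $t=0$, at a cost of $O(\varepsilon T)$. Fix $c$ and put
$$Z_e=J_0(X(c))+\sum_{y=1}^e\bigl(\sigma(y)-\eta_c(y)\bigr),$$
so that $J_e(\Gamma^P)-J_e(X(c))=P-Z_e$.

Between a $+$ and a $-$ to its right, there is an $e$ with $\Gamma^P_e>X_e(c)$ and $\Gamma^P_{e+1}\le X_{e+1}(c)$. The definition of $J_e$ then gives $Z_e\le P$. In the same way, between a $-$ and a $+$ to its right there is an $e$ with $Z_e\ge P+k$. Hence
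$$V_k^{P,c}(0)\le2+2U_k(P),$$
where $U_k(P)$ is the largest number of successive disjoint passages of $Z$ from $(-\infty,P]$ to $[P+k,\infty)$.

Each passage contains a step with $Z_e\le P\le Z_{e+1}$. So
$$\sum_PU_k(P)\le\sum_e\bigl(1+|Z_{e+1}-Z_e|\bigr),$$
and the right side has mean at most $4n(1+2\mu)$.

For large $k$, fix $\delta<1/4$ and cut $W$ into blocks of length $k$. Call a block good if $Z$ oscillates by at most $\delta k$ on it, including the step to the next block. Let $\tilde Z$ equal $Z$ on bad blocks, and equal the first value of $Z$ in the block on good ones. Each passage counted by $U_k(P)$ forces $\tilde Z$ to cross the level $P+\lfloor k/2\rfloor+\frac12$ upwards. So $\sum_PU_k(P)$ is at most the total variation of $\tilde Z$, which is at most
$$\delta(4n+k)+\sum_{y\text{ in bad blocks}}\bigl(\sigma(y)+\eta_c(y)\bigr)$$
up to boundary terms of mean $O(k)$.

The spatial averages of $\sigma$ and of $\eta_c$ both converge to $\mu$. So the probability that a block is bad tends to 0 as $k\to\infty$, uniformly in $c$. Block averages are uniformly integrable, so the last sum has mean $o_k(1)\,n$. Integrate over $c\in[0,CT]$, and let $\delta\to0$ slowly as $k\to\infty$. $\square$

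## 5. Uniqueness of the steady state

We begin with the idea of the proof. Since $X$ and $Y=Y^P$ read the same marks, we can ask at what time $Y$ reaches, at site $x$, the level that $X$ has at time $s$. If the answer is the same for all $x$ in a region, then the two systems display the same configuration there.

Regard this time as a function of $x$. Its slope vanishes on large scales, because the two densities agree. It has no valleys, because a valley is filled with positive probability and the supply of crossings is finite. A function with zero slope and no valleys is flat almost everywhere. The delicate point is that $Y$ is observed at a random time, so we must show that it has few particles nearby at that time.

We now give the details. Choose $P$ uniformly among the integers of $[T,2T]$, $y$ uniformly in $W'$, and $s$ uniformly in $[s_P+\varepsilon T,\,s_P+(1-\varepsilon)T]$. Let $Q$ be the joint law of these variables and the coupling. Under $Q$, the system $X$ seen from $(y,s)$ is the stationary process. Let $Q'$ be defined in the same way, with a time $t$ uniform in $[0,T]$ in place of $s$.

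All bounds on $Q$ refer to the $\limsup$ as $T\to\infty$, with the other parameters fixed. We may therefore discard the exceptional event of Lemma 4, and shift $y$ by a fixed amount.

Define
$$\tau_x=\inf\{t:Y_x(t)\ge X_x(s)\},\qquad\bar\tau_x=\inf\{t:Y_x(t)>X_x(s)\}.$$
By Lemma 4, for $x\in W'$ both times lie within $\varepsilon T/2$ of $s-s_P$.

**Lemma 6 (zero slope).** *For each $\delta>0$, all large $\ell$ and all $|j|\le\ell$,*
$$Q\bigl(|\tau_{y+j}-\tau_y|>\delta\ell\bigr)\le\delta.$$

**Proof.** Let $\tau^{(k)}_x$ be defined as $\tau_x$, with $Y^{P+k}$ in place of $Y^P$. For $x,x'\in\{y,y+j\}$ write
$$\tau_{x'}-\tau_x=\bigl(\tau_{x'}-\tau^{(k)}_{x'}\bigr)+\bigl(\tau^{(k)}_{x'}-\bar\tau_x\bigr)+\bigl(\bar\tau_x-\tau_x\bigr).$$

The first term is nonnegative. Truncate both times at $T$, fix $s$, and sum over $P$. The sum telescopes and is at most $kT$. So the first term has mean at most $Ck$.

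For the second term, take $t\in(\bar\tau_x,\tau^{(k)}_{x'})$ and $c=s-t\in I_P$. At time $t$, site $x$ has sign $+$ and site $x'$ has sign $-$. So $[y-\ell,y+\ell]$ contains a sign change. Each sign change lies in at most $2\ell+1$ such intervals. By Lemma 5, the positive part of the second term has mean at most $C\theta_k\ell$.

The third term is tight. During $[0,T]$ there are at most $T/H$ levels at which $Y_x$ rests for longer than $H$. At each of them, $X_x$ either rests for at most $\Lambda$ or is in a rest longer than $\Lambda$. By (1) all rests of $X_x$ are finite. Hence
$$Q(\bar\tau_x-\tau_x>H)\le C\Lambda/H+o_\Lambda(1).$$

Now choose $k$ large, and then $\ell$ large. $\square$

Say that $y$ is *active* if $b_y(X(s))\ge1$. In that case $\tau_y=\bar\tau_y$ almost surely, because $Y_y$ rests at only countably many levels. A change of variables through the level at $y$ gives, for any $\varphi\ge0$,
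$$E_Q\bigl[\varphi(y,\tau_y);\ y\text{ active}\bigr]\le C\,E_{Q'}\bigl[b_y(Y(t))\,\varphi(y,t)\bigr].\tag{3}$$
Here $\varphi$ may also depend on $P$ and on the whole coupling. We also note that $Y$ has at most $\sum_{x\in W}\sigma(x)$ particles. So the expected number of marks it reaches during $[0,T]$ is at most $CT^2$.

**Lemma 7.** *Fix $r$ and $\gamma>0$. There are $N$ and $\delta>0$ such that, outside an event of $Q$-probability $\gamma$, the following hold whenever $y$ is active:*

1. *$Y(\tau_y)$ has at most $N$ particles in $[y-r,y+r]$;*
2. *$Y$ reaches no mark in $[y-r,y+r]$ during $[\tau_y-\delta,\tau_y+\delta]$;*
3. *no site $x\in[y-r,y+r]$ has a mark in $(Y_x(\tau_y),Y_x(\tau_y)+\delta]$.*

**Proof.** Take $\beta$ small and then $\ell\ge r$ large. Let $m(y,t)$ be the number of particles of $Y(t)$ in $[y-\ell,y+\ell]$. Let $G(y,t)$ be the number of jumps made by $Y$ from $[y-3\ell,y+3\ell]$ during $[t-\beta\ell,t+\beta\ell]\cap[0,T]$.

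For each $x$ and $t$, cutting $[x-3\ell,x+3\ell]$ into six blocks of at most $\ell+1$ sites gives
$$\sum_{|y-x|\le3\ell}\frac{b_y(Y(t))}{m(y,t)}\le6,$$
with $0/0=0$. Thus $E_{Q'}[b_yG/m]\le C\beta\ell$.

Apply (3) and Lemma 6. Outside an event of probability $C\sqrt\beta$, if $y$ is active then

- $G\le\sqrt\beta\,\ell\,m$ at $(y,\tau_y)$, and
- all but $\sqrt\beta\,\ell$ sites $x\in[y-2\ell,y+2\ell]$ satisfy $|\tau_x-\tau_y|\le\beta\ell$.

For small $\beta$, each of $[y-2\ell,y-\ell]$ and $[y+\ell,y+2\ell]$ then contains an edge with two properties. Both of its endpoints satisfy $|\tau_x-\tau_y|\le\beta\ell$, and together they make at most $m/4$ of the jumps counted by $G$.

Since $Y_x(\tau_x)=X_x(s)$, the fluxes of $Y(\tau_y)$ and $X(s)$ through such an edge differ by at most $m/4$. Comparing the numbers of particles between the two edges, we get
$$m\le\sum_{|x-y|\le2\ell}\eta_s(x)+\frac m2.$$
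The sum is tight, and this proves item 1.

On the event $b_y(Y(\tau_y))\le N$, inequality (3) bounds $Q$ by $CN\,Q'$. Under $Q'$, the event in item 2 fails with probability at most $C(r+1)\delta$, by the bound on the number of marks reached. So does the event in item 3, because the unread marks are fresh. $\square$

**Lemma 8 (no valleys).** *Fix $\delta>0$ and $i<j$, and let $x=y+i$ and $z=y+j$. Then*
$$Q\Bigl(\min_{x<w<z}\bar\tau_w+\delta<\min\{\tau_x,\tau_z\}\Bigr)\to0.$$

**Proof.** Let $t_*=\min_{x<w<z}\bar\tau_w$, and let $w_*$ attain the minimum. On the event in the statement, $Y(t_*)\le X(s)$ on $[x,z]$. Equality holds at $w_*$, where $Y$ is active. Therefore $X(s)$ is active at $w_*$ too, and $t_*=\tau_{w_*}$. So Lemma 7 applies at $w_*$, which takes finitely many values relative to $y$.

Next we show that $X_x(s)-Y_x(t_*)$ is unlikely to be small. Suppose it is less than some $\kappa<\delta$. The level $Y_x$ moves at speed at least 1 when it moves, and it takes more than time $\delta$ to close this gap. So it must rest on the way, and it can rest only at a mark. Thus $x$ has a mark in $(X_x(s)-\kappa,X_x(s))$. By stationarity of $X$, this has probability tending to 0 with $\kappa$. The same holds at $z$.

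Given $\gamma>0$, we can therefore choose $N$ and $\kappa$ as follows. With $\Delta=\kappa/(3N)$, outside an event of probability $\gamma$, the event in the statement implies the event $\mathcal V$ that

1. $t_*<\min\{\tau_x,\tau_z\}$ and $|t_*-(s-s_P)|\le\varepsilon T/2$;
2. $X(s)$ and $Y(t_*)$ each have at most $N$ particles in $[x,z]$;
3. at both $x$ and $z$, $X(s)-Y(t_*)\ge\kappa$, and there is no mark within distance $\kappa$ strictly above $Y(t_*)$;
4. no particle of $Y$ enters $[x,z]$ during $[t_*,t_*+2\Delta]$.

It suffices to show that $Q(\mathcal V)\to0$.

Consider the marks strictly above $X_w(s)$ at the sites $w\in[x,z]$. We claim that they play no role in $\mathcal V$. Given item 1, they have not been used by $X$ up to time $s$, by $\Gamma^P$, or by $Y$ up to time $t_*$. So they do not affect items 1–3. After time $t_*$, until a particle enters $[x,z]$, the levels $Y_x$ and $Y_z$ move at speed at most $N$. By item 3 they reach no mark before time $t_*+2\Delta$. Until then the outside of $[x,z]$ evolves on its own, so item 4 is unaffected as well. These marks are therefore fresh given $\mathcal V$.

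Let $\tilde X$ be the frozen solution in $[x,z]$ started from $X(s)$. Let $\mathcal E$ be the event that, for some $r_0<\Delta$:

- $\tilde X(r_0)$ has no active particle strictly between $x$ and $z$, and
- $\tilde X_w(\Delta)>\tilde X_w(r_0)$ for all $x<w<z$.

On $\mathcal V$ there is an active particle strictly between $x$ and $z$. So $\mathcal E$ occurs if all the active particles there walk to $x$, together with those they wake up, and one particle then walks from $x$ to $z$, all within time $\Delta$. There are finitely many possible configurations, so $Q(\mathcal E\mid\mathcal V)\ge c_0>0$, with $c_0$ independent of $T$.

Suppose that $\mathcal V\cap\mathcal E$ occurs. Until time $t_*+2\Delta$, the solution $Y$ stays strictly below $X(s)$ at $x$ and $z$. The profile $\tilde X(r_0)$ is a constant solution in the interior of $[x,z]$. By Lemma 1, $Y\le\tilde X(r_0)$ there until time $t_*+2\Delta$. On the other hand, in that interior,
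$$X(s+\Delta)\ge\tilde X(\Delta)>\tilde X(r_0).$$
Now take any $t\in(t_*,t_*+\Delta)$ and put $c=s-t\in I_P$. Site $w_*$ has sign $+$ at time $t$. We conclude that $[x,z]$ is filled during $[t,t+\Delta]$, for the solutions $X(c+\cdot)$, $Y$, $Y$.

Let $D(t)$ be the largest number of disjoint intervals filled during $[t,t+\Delta]$. Summing Lemma 2 over consecutive time intervals gives
$$\int_0^\infty D(t)\,dt\le\Delta\bigl(V_0^{P,c}(0)+C\bigr).$$
At most $(j-i+1)D(t)$ values of $y$ give a filled interval $[y+i,y+j]$. Integrating over $c$, averaging over $P$, and using Lemma 5, we obtain
$$c_0\,\Delta\,T^2\,Q(\mathcal V)\le C(j-i+1)\,\Delta\,T .$$
Hence $Q(\mathcal V)\to0$. $\square$

**Lemma 9 (flatness).** *For all $r$ and $\delta>0$,*
$$Q\bigl(\tau_x>\bar\tau_w+\delta\text{ for some }x,w\in[y-r,y+r]\bigr)\to0.$$

**Proof.** Suppose that this probability tends to $2\beta>0$ along a subsequence. Take $\delta'$ small, and then $\ell$ large as in Lemma 6. Place $m=\lfloor\ell/(2r+1)\rfloor$ disjoint intervals of $2r+1$ sites inside $[y,y+\ell]$.

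Call such an interval *useful* if it contains a pair $x,w$ as in the statement, and all of its sites $x'$ satisfy $|\tau_{x'}-\tau_y|\le\delta'\ell$. For small $\delta'$, each interval is useful with probability at least $\beta$. So with probability at least $\beta/2$ there are at least $\beta m/2$ useful intervals. By Lemma 8, we may also assume that $[y,y+\ell]$ contains no valley of depth $\delta/2$.

In at least half of the useful intervals the pair has the same orientation. Say it is $x<w$, the other case being symmetric. List these pairs as $x_1<w_1<x_2<w_2<\cdots$. The absence of valleys gives
$$\min\{\tau_{x_i},\tau_{x_{i+1}}\}\le\bar\tau_{w_i}+\delta/2<\tau_{x_i}-\delta/2.$$
Hence $\tau_{x_{i+1}}<\tau_{x_i}-\delta/2$ for every $i$. It follows that $(\beta m/4-1)\delta/2\le2\delta'\ell$. This is false if $\delta'$ is small enough in terms of $\beta,\delta,r$, and $\ell$ is large. $\square$

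**Proof of Theorem 1.** Fix $r$. Apply Lemma 7 with radius $r+1$, and then Lemma 9 with the same radius and the resulting $\delta$. Suppose that $y$ is active and that none of the exceptional events occurs.

For each $x\in[y-r-1,y+r+1]$, the level $Y_x$ equals $X_x(s)$ at some time in $[\tau_y-\delta,\tau_y+\delta]$. During that time $Y$ reaches no mark in this interval. So $Y(\tau_y)$ and $X(s)$ have the same jump counts there. They therefore have the same numbers of particles, and of active particles, on $[y-r,y+r]$. As $\gamma$ was arbitrary, this agreement fails with $Q$-probability tending to 0.

Let $\zeta$ be a configuration on a finite interval, with an active particle at some site $j$. Apply the previous paragraph at $y+j$. Apart from a negligible set of times $s$, if $X(s)$ displays $\zeta$ around $y$ then so does $Y(\tau_{y+j})$. At these times both systems read the marks of $y+j$ at the same speed $\zeta^B(j)$. The two sets of times sweep the same levels, so they have the same Lebesgue measure. Hence
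$$\liminf_{T\to\infty}Q'\bigl(Y(t)\text{ displays }\zeta\text{ around }y\bigr)\ge\nu(\zeta).$$
By Lemma 3 we may replace $Y$ by the process $(\sigma_t)$ on $\mathbb Z$ started from $\sigma$. Translation invariance then gives
$$\liminf_{T\to\infty}\frac1T\int_0^T\mathbb P(\sigma_t\text{ displays }\zeta)\,dt\ge\nu(\zeta).\tag{4}$$

By (1), there is $\nu$-almost surely an active particle somewhere. Summing (4) over extensions of $\zeta$ to larger intervals, we obtain (4) for every $\zeta$. On a given interval both sides are probability distributions, so the time averages converge to $\nu(\zeta)$.

Finally, two steady states with density $\mu$ are both limits of the process started from Poisson$(\mu)$ active particles. So they coincide. $\square$

## 6. Existence and the critical point

It is not automatic that any steady state exists. A priori, the mass could gather into rare dense packets separated by inactive regions. We exclude this at high density by a comparison with the model in which $\lambda=\infty$.

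**Proof of Theorem 2.** Let $\sigma(x)$ be i.i.d. Poisson$(z)$ variables conditioned to be positive, with all particles active. Let $\mu$ be their mean and put $\epsilon=\mathbb P(\sigma(0)=1)$, which tends to 0 as $z\to\infty$.

Replace the speed $b_x$ by $n_x\mathbf 1\{n_x\ge2\}$. This gives a zero-range process, for which the law of $\sigma$ is stationary [1]. Its speed is nondecreasing in $n_x$ and never exceeds $b_x$. By the proof of Lemma 1, its levels stay below those of the activated random walk model started from $\sigma$. Hence
$$\int_0^T\mathbb E\,\eta^B_t(0)\,dt\ge T(\mu-\epsilon).$$
Density is conserved, so the expected time during $[0,T]$ in which the origin holds a passive particle is at most $\epsilon T$.

Next we bound the time in which the origin is empty, by an argument in the spirit of [24]. A lone active particle at the origin turns passive at rate $\lambda$ and jumps away at rate 1. In either case the origin is then inactive until the next arrival. If the particle jumps, the rest of the system has one more active particle. By monotonicity, the next arrival then comes stochastically earlier than if the particle had turned passive. So the expected time spent empty is at most $1/\lambda$ times the expected time spent with a passive particle.

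Let $\bar\nu$ be a weak limit point of the time averages of the law of $\eta_t$. It is translation invariant, it has finite density, and it is stationary by Section 3. It satisfies
$$\bar\nu\bigl(\eta^B(0)=0\bigr)\le(1+1/\lambda)\,\epsilon.$$
Some ergodic component $\nu_z$ satisfies the same bound, and for large $z$ it is a steady state.

Suppose that the densities of the $\nu_z$ stayed bounded along some sequence $z\to\infty$. A weak limit would be stationary and would satisfy $\eta^B(0)\ge1$ almost surely. Let $m\ge1$ be the least value of $\eta^B(0)$ that has positive probability. From that value, with positive probability one particle leaves before any other arrives. So the value $m-1$ has positive probability too, which is a contradiction. Thus the densities are unbounded.

It remains to bound the activity of an arbitrary steady state. If $\mu\ge2$, then $\alpha\le\mu\le2(\mu-\mu_c)$, because $\mu_c\le1$.

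If $\mu<2$, take $K=e^{126}$ and $d=v\alpha/(16K)$. Apply Lemma 4 with Poisson particles of density $\mu'=\mu-d$. With probability tending to 1, at the center of $W$,
$$Y^P_x(T)-Y^P_x(0)\ge\alpha T-8nd/v-o(T)=\alpha T/2-o(T).$$
The local time of the process on $\mathbb Z$ is at least as large. So the system with density $\mu-d$ does not fixate, and $\mu-d\ge\mu_c$. That is, $\alpha\le16K(\mu-\mu_c)/v$. $\square$

## 7. Concluding remarks

Let $\mathcal R$ be the set of densities of steady states. By Theorem 1, the translation-invariant stationary distributions with finite density are the mixtures of inactive distributions and of a single family $(\nu_\mu)_{\mu\in\mathcal R}$. By Theorem 2, $\mathcal R$ is an unbounded subset of $(\mu_c,\infty)$. In particular, there is no steady state at $\mu_c$.

We expect that $\mathcal R=(\mu_c,\infty)$, but we cannot rule out gaps. The same difficulty arises for attractive systems without explicit stationary distributions [2], and for queues in series [14]. For queues it is tied to the differentiability of the last-passage shape function [6], which was recently proved under moment assumptions [8]. We do not know a last-passage representation of the present model.

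The bias is essential in the estimate (2). It makes a change in the flux $P$ act as a shift in time. When $p=q$, changing $P$ tilts the profile $\Gamma^P$ instead, and we have no substitute for Lemma 6. Lemmas 1–3 do not use the bias.

The restriction to time averages comes from (3), which controls the stationary system only at most of the times when $Y$ is compared with it. For attractive systems, convergence at fixed times follows from the fact that limit points are stationary [16]. Here one would also have to show that the density does not separate into phases along exceptional sequences of times.

For results on the driven-dissipative chain and for further conjectures on the model, see [11, 13]. The original graphical representation with stacks of instructions is due to Diaconis and Fulton [3].
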